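\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem*{main}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{nots}[lemma]{Notation}

\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\newcommand{\p}{\mathbb{P}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\yt}{\widetilde{Y}}
\newcommand{\jt}{\widetilde{J}}

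\begin{document}

\title[Fat points on $K3$ surfaces of large genus]{Non-speciality of linear systems through fat points on $K3$ surfaces of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Linear systems, fat points, $K3$ surfaces, Halphen pencils.}
\subjclass{14C20, 14J28.}

\begin{abstract}
Let $(S,H)$ be a very general polarized $K3$ surface.
We prove the conjecture of De Volder and Laface on linear systems of curves in $|dH|$
through general fat points whenever $H^2 \geq 1331\,d^4$,
with no restriction on the number of points or on their multiplicities.
Without such restrictions it was known only for $d=1$.
For arbitrary $H^2$ we show that a system is non-special
if one of its multiplicities is at least $11d^2$,
or if its virtual dimension $v$ satisfies $|v+1| \geq 2d(d-1)$.
It follows that for each $d$ there are only finitely many special systems,
all genera taken together.
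\end{abstract}
\maketitle

\section{Introduction}

We work over the complex numbers.

Let $(S,H)$ be a very general primitively polarized $K3$ surface of genus $g$,
and put $\gamma = H^2 = 2g-2$.
For $d \geq 1$ write $\cl^{\gamma}(d,m_1,\ldots,m_r)$ for the system of curves in $|dH|$
having multiplicity at least $m_1,\ldots,m_r$ at $r$ general points.
Its {\em virtual dimension} is
$$
v = \frac{\gamma d^2}{2} + 1 - \sum_{i=1}^r \frac{m_i(m_i+1)}{2},
$$
and it is called {\em special} if its dimension exceeds $\max\{v,-1\}$.

De Volder and Laface conjectured that the only special systems are
$\cl^4(d,2d)$ and $\cl^2(d,d,d)$ with $d \geq 2$ \cite[Conjecture~2.3]{DLa}.
This is the $K3$ counterpart of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture.
In \cite{DLb} they reduced the case of $4^u9^w$ points of equal multiplicity to the case of one point,
which they solved for $\gamma = 4$.
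Huizenga \cite{Hui} treated multiplicities up to $4$ on quartics,
and the theorem of Alexander and Hirschowitz \cite{AH} applies
when $d$ is large with respect to the multiplicities.
The recent work on Seshadri constants (see e.g.\ \cite{OAI,Rol})
gives asymptotic information for equal multiplicities.
For arbitrary multiplicities, the one case of the conjecture that we know to have been settled
is $d=1$, by Zahariuc \cite{Za1,Za2}.
Here we deal with every $d$.

\begin{main}
If $\cl^{\gamma}(d,m_1,\ldots,m_r)$ is special, then
$$
|v+1| < 2d(d-1), \qquad \max_i m_i < 11d^2 \qquad \mbox{and} \qquad \gamma < 1331\,d^4 .
$$
\end{main}

So the conjecture holds for $\gamma \geq 1331\,d^4$,
and for each $d$ it is reduced to finitely many cases.
We do not settle these remaining cases.

In section~\ref{ruled} we study general fat points on a ruled surface over an elliptic curve,
for line bundles of degree $d$ on a minimal section.
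Here special systems do occur, but we show that their defect is bounded in terms of $d$ alone.
Each point is handled by its own specialization of the surface, to a torsion parameter
whose order depends on the multiplicity of that point.
The idea of passing from an obstructed elliptic curve to the Atiyah ruled surface is taken from \cite{Za1}.
Elliptic ruled surfaces and their elementary transformations were applied to plane interpolation
by Petrakiev \cite{Pe1,Pe2}.

In section~\ref{degen} we degenerate $S$ to the rational surface studied in \cite{ABFS,AB},
move the points to its anticanonical curve, and obtain the first inequality.

In section~\ref{large} we prove that a single point of large multiplicity removes the bounded defect.
For this we let the point tend to the node of a curve in a Halphen pencil.

The last inequality is deduced in section~\ref{genus} from the second,
by collisions of four points as in \cite{DLb}.
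There we also prove the other assertions of \cite[Conjecture~2.3]{DLa} for $\gamma \geq 1331\,d^4$,
and give an application to nef cones which is valid in every genus.

\section{Preliminaries}

The moduli space of primitively polarized $K3$ surfaces of degree $\gamma$ is irreducible,
and its very general member has $\pic S = \z H$.
By semicontinuity, $\dim \cl^{\gamma}(d,m_1,\ldots,m_r)$ is the minimum of the dimensions of the corresponding systems
over all such surfaces and all choices of distinct points.

Let $Z = m_1p_1 + \cdots + m_rp_r$ be a scheme of fat points on a smooth surface,
and let $\ell(Z) = \sum m_i(m_i+1)/2$ be its length.
If $V$ is a finite dimensional space of sections of a line bundle,
$V(-Z)$ denotes the subspace of sections vanishing on $Z$.
We say that $Z$ has {\em maximal rank} on $V$ if $\dim V(-Z) = (\dim V - \ell(Z))_+$,
where $a_+ = \max\{a,0\}$.

Consider a holomorphic family of linear maps, depending on a parameter $\eps$ in a disc.
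For small $\eps \neq 0$ the kernels have constant dimension, and they converge as $\eps \to 0$.
Their {\em limit} consists of the values $s_0$ of the holomorphic families $s_\eps$ of elements of the kernels.
We will often use that the dimension of the intersection of two subspaces can only go up in the limit.

Since the Wronskian of linearly independent holomorphic functions is not identically zero, we have

\begin{lemma}\label{wronski}
Let $U$ be a space of dimension $u$ of sections of a line bundle on a connected Riemann surface.
Outside a discrete set of points, the vanishing orders of the non-zero elements of $U$ are $0,1,\ldots,u-1$. \qed
\end{lemma}

For a subspace $P \subset H^0(\co_{\p^1}(2))$ of dimension $2$,
let $P^b \subset H^0(\co_{\p^1}(2b))$ be the span of the products of $b$ elements of $P$.
It has dimension $b+1$.
The next lemma is a form of the transversality lemma of \cite{CM1}.

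\begin{lemma}\label{transv}
Let $U \subset H^0(\co_{\p^1}(2b))$ be any subspace.
Then $\dim (U \cap P^b) = (\dim U - b)_+$ for general $P$.
\end{lemma}

\begin{proof}
It is enough to find one such $P$.
If $P$ consists of the sections vanishing at a point $x$,
then $P^b$ consists of those vanishing to order at least $b$ at $x$.
Take $x$ general and apply lemma~\ref{wronski}.
\end{proof}

The collision of four equal points is well known (see \cite{DLb,CM2,Ev}).
We need it in the following form.

\begin{lemma}\label{four}
Let $V$ be a finite dimensional space of sections of a line bundle on a smooth connected surface.
For general points $p,p_1,\ldots,p_4$,
$$
\dim V(-mp_1 - \cdots - mp_4) \leq \max \{ \dim V(-2mp) - m ,\ \dim V(-(2m+1)p) \}.
$$
\end{lemma}

\begin{proof}
Take local coordinates $(x,y)$ centred at $p$, and let $p_i = \eps a_i$ with $a_1,\ldots,a_4 \in \cc^2$ general.
Let $s_\eps(x,y)$ be a non-zero holomorphic family of elements of $V(-\sum mp_i)$.
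Its leading form in $(\eps,x,y)$ defines a plane curve with multiplicity at least $m$ at the four points $(1:a_i)$.
Such a curve has degree at least $2m$, and if equality holds it is a union of $m$ conics through these points.
So $s_0 \in V(-2mp)$, and the part of degree $2m$ of $s_0$ lies in $P^m$,
where $P$ is cut out by the pencil of conics on the line $\eps = 0$.
As $P$ is general, we conclude by lemma~\ref{transv} with $U = V(-2mp)/V(-(2m+1)p)$.
\end{proof}

\section{Fat points on elliptic ruled surfaces}\label{ruled}

\subsection{The linear systems}\label{setting}
Fix $d \geq 1$ and an elliptic curve $J = \cc/(\z + \tau\z)$, and write $\ee(x) = \exp(2\pi \sqrt{-1}\,x)$.
For $z \in \cc$ let $\Theta_z$ be the space of entire functions such that
$$
\theta(x+1) = \theta(x), \qquad \theta(x+\tau) = \ee(-dx-z)\,\theta(x).
$$
These are the sections of a line bundle $M_z$ of degree $d$ on $J$,
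and every line bundle of degree $d$ is of this form.
The substitution $x \mapsto x + z/d$ carries $\Theta_0$ onto $\Theta_z$,
so $\Theta_z$ has a basis depending holomorphically on $z$.

For $\eta \in \cc$ let $G_\eta$ be the quotient of the group $\cc \times \cc^*$ by
$(x,y) \mapsto (x+1,y)$ and $(x,y) \mapsto (x+\tau, \ee(\eta)y)$.
It is the complement of the zero section in a line bundle of degree $0$ on $J$.
Every such bundle occurs, and it is trivial only for $\eta \in \z+\tau\z$.
For $t \geq 0$ put
$$
R_t(z,\eta) = \bigoplus_{j=0}^{t-1} y^j\, \Theta_{z+j\eta}.
$$
This space has dimension $dt$.
It consists of the polynomials $F$ of degree less than $t$ in $y$, with coefficients entire in $x$, such that
\begin{equation}\label{period}
F(x+1,y) = F(x,y), \qquad F(x+\tau,\ee(\eta)y) = \ee(-dx-z)\,F(x,y).
\end{equation}

Fix multiplicities $m_1,\ldots,m_r$ and put $\ell = \sum m_i(m_i+1)/2$.
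Let $\kappa(t)$ be the minimum of $\dim R_t(z,\eta)(-Z)$
over all $z$, $\eta$ and all schemes $Z \subset \cc \times \cc^*$ with these multiplicities.
It is attained outside a proper analytic subset of the space of parameters.
Our aim in this section is to prove

\begin{theor}\label{cylinder}
There are integers $0 \leq t_0 \leq \cdots \leq t_{d-1}$ with
$$
\kappa(t) = \sum_{i=0}^{d-1} (t-t_i)_+ \ \mbox{ for all } t \geq 0,
\qquad \sum_{i=0}^{d-1} t_i = \ell, \qquad t_{d-1} - t_0 \leq d-1 .
$$
\end{theor}

The point is that the last bound does not depend on $r$ or on the $m_i$.
The shape of $\kappa$ is easy to obtain.

\begin{lemma}\label{convex}
There are integers $0 \leq t_0 \leq \cdots \leq t_{d-1}$ with
$\kappa(t) = \sum (t-t_i)_+$ and $\sum t_i \leq \ell$.
\end{lemma}

\begin{proof}
For general parameters, $u(t) = \kappa(t+1) - \kappa(t)$ is the dimension of the space of
coefficients of $y^t$ in the elements of $R_{t+1}(z,\eta)(-Z)$.
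Multiplication by $y$ maps $R_{t+1}(z+\eta,\eta)(-Z)$ into $R_{t+2}(z,\eta)(-Z)$,
so $u(t) \leq u(t+1) \leq d$.
Since $\kappa(t) \geq dt - \ell$, we have $u(t) = d$ for large $t$.
The numbers $t_i = \min \{ t : u(t) > i \}$ have the required properties.
\end{proof}

\subsection{One point}
Besides $G_\eta$ we use, for $n \geq 1$, the group
$$
G^{\natural} = \cc^2 / \langle (1,0), (n\tau,n) \rangle ,
$$
which is a bundle of affine lines over $\cc/(\z+n\tau\z)$.
It has no section, since an entire function with $h(x+1) = h(x)$ and $h(x+n\tau) = h(x)+n$
would have constant derivative, and hence be constant.

Let $G$ be either $G^{\natural}$, or $G_\eta$ with $\eta \notin \z+\tau\z$.
Adding one, respectively two, sections of self-intersection $0$ to $G$,
we get a ruled surface $\pi : X \to B$ over an elliptic curve, on which $G$ acts.
In the first case this is the Atiyah surface.
Let $\Sigma$ be the section at infinity.
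In both cases a section of $\pi$ which meets $G$ also meets $\Sigma$,
so its self-intersection is at least $2$.

\begin{lemma}\label{elm}
Let $M$ be a line bundle of degree $a \geq 1$ on $B$, let $\nu \geq 0$, and put $\cm = \pi^*M \otimes \co_X(\nu\Sigma)$.
If $p \in G$ and $\pi(p)$ lies outside a certain finite set,
then every non-zero section of $\cm$ has multiplicity less than $a + \nu/2$ at $p$.
\end{lemma}

\begin{proof}
Let $m = \lceil a+\nu/2 \rceil$ and fix $p_0 \in G$.
Blow up $p_0$, with exceptional curve $E$, and contract the strict transform of the fibre $\Phi$ through $p_0$.
On the resulting ruled surface $\pi' : X' \to B$ all sections have positive self-intersection,
so $X' = \p(\cw)$ with $\cw$ stable.

Let $\cm'$ be the push-forward to $X'$ of the divisor class $\cm - mE$.
It has degree $\nu$ on the fibres.
So $\pi'_*\cm'$ is a twist of $\sym^\nu \cw$ by a line bundle;
it is therefore semistable, and its slope is $-K_{X'} \cdot \cm'/2$.
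The pull-back of $-K_{X'}$ to the blow-up is numerically equivalent to $2\Sigma + \Phi - 2E$,
so this slope equals $a + \nu/2 - m \leq 0$.
A semistable bundle of slope at most $0$ receives non-zero maps from only finitely many line bundles of degree $0$.
Hence, for all but finitely many $Q \in \pic^0 B$,
no non-zero section of $\cm \otimes \pi^*Q$ has multiplicity at least $m$ at $p_0$.

Finally let $\psi \in G$ be the translation taking $p_0$ to $p$, and $\bar\psi$ the induced translation of $B$.
Then $\psi^*\cm = \cm \otimes \pi^*Q$ with $Q = \bar\psi^*M \otimes M^{-1}$.
Since $a \geq 1$, each $Q$ comes from only finitely many $\bar\psi$.
\end{proof}

\begin{lemma}\label{one point}
For every $m \geq 1$ there exist $\eta_0 \in \cc$ and integers
$\delta_0 \geq \cdots \geq \delta_{d-1} \geq 0$ with
$$
\delta_0 - \delta_{d-1} \leq d-1, \qquad \sum_{i=0}^{d-1} \delta_i = \frac{m(m+1)}{2},
$$
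and with the following property.
Fix $t$ and $z$, let $p = (x_0,1)$ with $x_0$ general,
and let $K$ be the limit of $R_t(z,\eta)(-mp)$ as $\eta \to \eta_0$.
If a non-zero $F \in K$ has degree $j$ in $y$,
and its coefficient of $y^j$ has order $i \leq d-1$ at $x_0$, then $j \geq \delta_i$.
\end{lemma}

\begin{proof}
If $m < d$ put $n = 1$ and $b = 0$. If $m \geq d$ put
$$
n = \left\lceil \frac{m+1}{2d} \right\rceil, \qquad b = 2(m-nd)+1 ;
$$
in this case $nd \leq m$, so $b \geq 1$.
Let $\eta_0 = 1/n$ and $\mu = m-b$.
Then $0 \leq \mu \leq 2d-1$, and $\mu \geq d$ is possible only if $n \geq 2$.
Next put $b' = 2(\mu-d)+1$ if $\mu \geq d$, and $b' = 0$ otherwise.
Then $\mu' = \mu - b'$ satisfies $0 \leq \mu' \leq d-1$, and we define
$$
\delta_i = nb + b' + (\mu'-i)_+ = nb + \max\{ b', \mu - i \}.
$$
These numbers have the right sum, because
$$
\frac{m(m+1)}{2} - \frac{\mu(\mu+1)}{2} = dnb
\qquad \mbox{and} \qquad
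\frac{\mu(\mu+1)}{2} - \frac{\mu'(\mu'+1)}{2} = db' .
$$

Let $F = F_0$, where $F_\eps \in R_t(z,\eta_0+\eps)(-mp)$ is a holomorphic family.
We first show that $(y^n-1)^b$ divides $F$.
Expand
$$
F_\eps(x,\ee(u)) = \sum_{\nu \geq 0} \sigma_\nu(x;\eps,u),
$$
where $\sigma_\nu$ is homogeneous of degree $\nu$ in $(\eps,u)$, with coefficients entire and $1$-periodic in $x$.
Apply (\ref{period}) $n$ times. As $\ee(n\eta_0) = 1$, we get
$$
\sigma_\nu(x+n\tau;\eps,u+n\eps) = \sigma_\nu(x;\eps,u) \prod_{k=0}^{n-1} \ee(-d(x+k\tau)-z).
$$
The product is the factor of automorphy of a line bundle $M$ of degree $nd$ on $\cc/(\z+n\tau\z)$,
which does not depend on $x_0$.
So $\sigma_\nu(x;1,u)$ is a section of $\pi^*M \otimes \co_X(\nu\Sigma)$ on the compactification of $G^{\natural}$.
It has multiplicity at least $m$ at $(x_0,0)$,
since $F_\eps(x,\ee(u))$ lies in the ideal $(x-x_0,u)^m$.
For $\nu < b$ we have $m \geq nd + \nu/2$, so $\sigma_\nu = 0$ by lemma~\ref{elm}.
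Thus $(y-1)^b$ divides $F$.
Since $\ee(\eta_0)$ is a primitive $n$-th root of unity, (\ref{period}) gives $F = (y^n-1)^bF'$.

The function $F'$ again satisfies (\ref{period}) with $\eta = \eta_0$.
It has degree $j' = j - nb$ in $y$, the same leading coefficient as $F$, and multiplicity at least $\mu$ at $p$.
Differentiating $j'$ times with respect to $y$, we find $i \geq \mu - j'$.
If $\mu \geq d$, then $n \geq 2$, and lemma~\ref{elm} for $G_{\eta_0}$ gives $\mu < d + j'/2$.
So $j' \geq b'$ in all cases, and $j \geq \delta_i$.
\end{proof}

\subsection{Many points}
When a point is added, the decreasing sequence $\delta_i$ gets paired with the increasing sequence $t_i$
of the previous points. This is why the defects do not accumulate.

\begin{proof}[Proof of theorem~\ref{cylinder}]
We use induction on $r$; for $r=0$ all $t_i$ are zero.
Write $Z = Z' + mp$, and let $\kappa'$ and $t'_i$ be the function and the integers attached to $Z'$.
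Let $\eta_0$ and $\delta_i$ be given by lemma~\ref{one point}.
We claim that, for every $t$,
\begin{equation}\label{pairing}
\kappa(t) \leq \sum_{i=0}^{d-1} (t - t'_i - \delta_i)_+ .
\end{equation}

Fix $t$, and take $Z'$ and $z$ general.
For $\eta$ outside a discrete set and $0 \leq j \leq t$ we then have
$\dim R_{t-j}(z+j\eta,\eta)(-Z') = \kappa'(t-j)$.
For such $\eta$ and $j<t$, let $U_j(\eta) \subset \Theta_{z+j\eta}$ be the space of coefficients of $y^j$
in those elements of $R_t(z,\eta)(-Z')$ which are divisible by $y^j$.
Its dimension is
$$
u_j = \kappa'(t-j) - \kappa'(t-j-1) = \# \{ i : j < t - t'_i \}.
$$
As the $t'_i$ increase, $i < u_j$ is equivalent to $j < t - t'_i$.

Move $Z'$ by $(x,y) \mapsto (x,\lambda y)$.
This replaces each $F \in R_t(z,\eta)(-Z')$ by $F(x,y/\lambda)$,
so for $\lambda \to \infty$ the space tends to $U(\eta) = \bigoplus_j y^jU_j(\eta)$.
Hence, for every point $p$,
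$$
\kappa(t) \leq \dim \big( U(\eta) \cap R_t(z,\eta)(-mp) \big).
$$
Choose a sequence of such $\eta \neq \eta_0$ tending to $\eta_0$, along which each $U_j(\eta)$ converges,
say to $U_j$. Put $U = \bigoplus y^jU_j$.
Only now we choose $p = (x_0,1)$, with $x_0$ general in the sense of lemma~\ref{one point}
and in the sense of lemma~\ref{wronski} for all the $U_j$.
In the limit we get $\kappa(t) \leq \dim (U \cap K)$.

To a non-zero $F \in U \cap K$ attach its degree $j$ in $y$ and the order $i$ at $x_0$ of its leading coefficient.
The number of pairs $(j,i)$ obtained in this way is $\dim (U \cap K)$.
Since $F \in U$ we have $i < u_j$, and since $F \in K$ we have $j \geq \delta_i$.
So $\delta_i \leq j < t - t'_i$, and (\ref{pairing}) follows.

Put $s_i = t'_i + \delta_i$. Then $\sum s_i = \ell$.
For $i<k$, the number $s_k - s_i$ is the difference of $t'_k - t'_i$ and $\delta_i - \delta_k$,
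which both lie between $0$ and $d-1$.
So $\max s_i - \min s_i \leq d-1$.
Let the $t_i$ be as in lemma~\ref{convex}.
Inequality (\ref{pairing}) for $t = \min s_i$ gives $t_0 \geq \min s_i$.
For $t = \max s_i$ it gives
$$
dt - \ell \leq \sum (t - t_i) \leq \sum (t-t_i)_+ \leq dt - \ell .
$$
Therefore $\sum t_i = \ell$ and $t_{d-1} \leq \max s_i$.
\end{proof}

\begin{coro}\label{alpha beta}
The integers $\alpha = t_0$ and $\beta = t_{d-1}$ satisfy
\begin{equation}\label{ab}
0 \leq \beta - \alpha \leq d-1, \qquad d\beta - (d-1)^2 \leq \ell \leq d\alpha + (d-1)^2 .
\end{equation}
If $\eta$ lies outside a certain countable set, then for every $z$ and for general $Z$
the evaluation map $R_t(z,\eta) \to H^0(\co_Z)$ is injective for $t = \alpha$ and surjective for $t = \beta$.
\end{coro}

\begin{proof}
Only the words ``for every $z$'' need a comment.
The substitution $x \mapsto x+c$ carries $R_t(z,\eta)$ onto $R_t(z+dc,\eta)$,
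so the rank for general $Z$ does not depend on $z$.
\end{proof}

\section{Degeneration to a rational surface}\label{degen}

We now transfer theorem~\ref{cylinder} to $K3$ surfaces. This will give

\begin{theor}\label{virtual}
If $|v+1| \geq 2d(d-1)$, then $\cl^{\gamma}(d,m_1,\ldots,m_r)$ is non-special.
\end{theor}

\begin{nots}
Let $Y$ be the blow-up of $\p^2$ at nine distinct points of a smooth cubic $J$,
with exceptional curves $E_1,\ldots,E_9$.
We also write $J$ for the strict transform of the cubic,
so that $J \in |-K_Y|$ and $N = \co_J(J)$ has degree $0$.
For $t \in \z$ put
$$
A_t = tJ + dE_9, \qquad V_t = H^0(Y,A_t), \qquad \chi_t = \chi(A_t) = 1 + dt - \frac{d(d-1)}{2}.
$$
We regard $V_{t-1}$ as the subspace of $V_t$ of sections vanishing on $J$.
Finally, $T = gd$.
\end{nots}

Clearly $V_t = 0$ for $t<0$.
For $t \geq d-1$ the divisor $A_t - K_Y = A_{t+1}$ is nef and big,
so $A_t$ has no higher cohomology by the Kawamata--Viehweg theorem. Thus
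\begin{equation}\label{rows}
\dim V_t = \chi_t \quad \mbox{and} \quad V_{t+1}/V_t \cong H^0(J,A_{t+1}|_J) \qquad \mbox{for } t \geq d-1 .
\end{equation}

\subsection{The degeneration of the surface}
The surface $\yt$ below, with its anticanonical curve contracted, is known to be a limit of $K3$ surfaces
when the nine points are general (see \cite{ABFS,AB}).
Since we will choose the nine points ourselves, we include a proof.

\begin{prop}\label{k3}
Assume that $N$ is not torsion.
There is a space $V$ of dimension $\gamma d^2/2+2$, with $V_{T-d} \subset V \subset V_T$, such that
$$
\dim \cl^{\gamma}(d,m_1,\ldots,m_r) + 1 \leq \dim V(-Z)
$$
for every scheme of fat points $Z \subset Y \setminus J$ with multiplicities $m_1,\ldots,m_r$.
\end{prop}

\begin{proof}
Let $q \in J$ be the point with $\co_J(q) \cong \co_J(gJ+E_9)$; note that $q \notin E_9$.
Let $\yt$ be the blow-up of $Y$ at $q$, with exceptional curve $E_{10}$, and let $\jt$ be the strict transform of $J$.
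The divisor
$$
H_0 = gJ + E_9 - E_{10} = g\jt + E_9 + (g-1)E_{10}
$$
is nef, has $H_0^2 = \gamma$, and is trivial on $\jt$.
Put $V = H^0(\yt,dH_0) = V_T(-dq)$; it contains $V_{T-d}$.
As $dH_0 - \jt = K_{\yt} + dH_0$ has no higher cohomology, restriction to $\jt$ gives $\dim V = \gamma d^2/2 + 2$.

Let $Y'$ be the blow-up of $\p^2$ at eight points of $J$,
chosen so that the normal bundles of the cubic in $\yt$ and in $Y'$ are inverse to each other.
Gluing $\yt$ and $Y'$ along the cubic, we obtain a surface $X_0$
which is a d-semistable $K3$ surface of type II in the sense of Friedman.
The bundles $H_0$ and $\co_{Y'}$ glue to a line bundle $L_0$, and
$H^0(X_0,L_0^d \otimes \ci_Z) = V(-Z)$.

By \cite[Theorem~5.10]{Fr}, the versal deformation space of $X_0$ has a smooth component $B$ of dimension $20$,
in which the locally trivial d-semistable deformations form a smooth hypersurface $B_0$,
while the fibres over $B \setminus B_0$ are smooth $K3$ surfaces.
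All fibres have $h^1(\co) = 0$ and $h^2(\co) = 1$.
After shrinking $B$, the class $c_1(L_0)$ extends to the total space.
By the exponential sequence, the obstruction to extending $L_0$ is then a single holomorphic function on $B$,
which vanishes at the origin.
This function is not identically zero on $B_0$:
if we move $q$ along $J$ and adjust $Y'$, then $H_0$ is no longer trivial on $\jt$.
So its zero locus contains an arc through the origin which is not contained in $B_0$.
Along this arc $(X_0,L_0)$ deforms to pairs $(X_\eps,L_\eps)$, with $X_\eps$ a smooth $K3$ surface and $L_\eps^2 = \gamma$.

The class $E_8 - E_9$ is represented by a $2$-cycle disjoint from $\jt$, which therefore moves to $X_\eps$.
Since $H_0 \cdot (E_8-E_9) = 1$, the bundle $L_\eps$ is primitive.
Moreover $h^0(L_\eps^{-1}) \leq h^0(L_0^{-1}) = 0$.
So on a very general small deformation of the pair $(X_\eps,L_\eps)$
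the line bundle is an ample generator of the Picard group.
The points of $Z$ are smooth points of $X_0$ and can be carried along both deformations.
The inequality follows by semicontinuity.
\end{proof}

\subsection{The degeneration of the points}

\begin{prop}\label{to J}
Fix $J$ and multiplicities of total length $\ell$, and let $\alpha$ and $\beta$ be as in corollary~\ref{alpha beta}.
Assume that $N$ lies outside a certain countable subset of $\pic^0 J$, and let $V_{T-d} \subset V \subset V_T$.
There is a family of schemes $Z_\eps \subset Y \setminus J$ with the given multiplicities, whose points tend to $J$,
such that the limit $W$ of $V(-Z_\eps)$ has the following properties.
\begin{enumerate}
\item $W \subset V_{T-\alpha}$.
\item If $\beta \leq T-2d+1$, then $W \supset V_{T-d-\beta}$ and $\dim W = \dim V - \ell$.
\end{enumerate}
\end{prop}

\begin{proof}
Identify the complement of the zero section in $N$ with $G_\eta$, and $A_T|_J$ with $M_z$.
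The sections of $A_{T-j}|_J = M_z \otimes N^{-j}$ are then identified with $y^j\Theta_{z+j\eta}$.
For $s \in V_{T-j}$ write $[s]_j \in y^j\Theta_{z+j\eta}$ for its restriction to $J$.
By corollary~\ref{alpha beta} we can choose $Z$, with points $(x_i,y_i)$ lying over distinct points of $J$,
such that $R_\alpha(z,\eta)$ injects into $H^0(\co_Z)$ and $y^dR_\beta(z+d\eta,\eta)$ surjects onto it.

Near each $x_i$ take coordinates $(x,u)$ on $Y$ such that $J = \{u=0\}$, $x$ extends the coordinate on $J$,
and $u$ induces the coordinate $y$ on $N$.
Also extend the local trivialization of $M_z$ to $A_T$.
Let $Z_\eps$ be supported at the points $(x_i,\eps y_i)$.
A section $s \in V_T$ vanishes on $Z_\eps$ if and only if $s(x,\eps y)$ vanishes on $Z$.
If $s \in V_{T-j}$, then $\eps^{-j}s(x,\eps y)$ is holomorphic in $\eps$ and equals $[s]_j$ for $\eps = 0$.

(1) Let $s_\eps = \sum \eps^k s_k$ be a non-zero holomorphic family in $V(-Z_\eps)$,
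and let $\nu = \min_k (k + \ord_J s_k)$.
Then $\eps^{-\nu}s_\eps(x,\eps y)$ tends to $\sum_{k \leq \nu} [s_k]_{\nu-k}$.
This is a non-zero element of $R_{\nu+1}(z,\eta)$ vanishing on $Z$.
Hence $\ord_J s_0 \geq \nu \geq \alpha$.

(2) By (\ref{rows}), for $d \leq j < d+\beta$ every element of $y^j\Theta_{z+j\eta}$ is of the form $[s]_j$.
So there are $s_k \in V_{T-j_k} \subset V$, with $1 \leq k \leq \ell$ and $d \leq j_k < d+\beta$,
such that the $[s_k]_{j_k}$ give a basis of $H^0(\co_Z)$.
For small $\eps$ the same is true of the functions $\eps^{-j_k}s_k(x,\eps y)$.
In particular $\dim V(-Z_\eps) = \dim V - \ell$.
Given $s \in V_{T-d-\beta}$, express the restriction of $\eps^{-d-\beta}s(x,\eps y)$ to $Z$ in this basis.
The coefficients $c_k(\eps)$ are holomorphic, and
$$
s - \sum_k c_k(\eps)\,\eps^{d+\beta-j_k}s_k
$$
is a family in $V(-Z_\eps)$ which tends to $s$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{virtual}]
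Take $N$ very general, $V$ as in proposition~\ref{k3} and $W$ as in proposition~\ref{to J}.
The dimension of the system is at most $\dim W - 1$, and
$$
v+1 = \dim V - \ell = dT - d^2 + 2 - \ell .
$$

If $v+1 \leq -2d(d-1)$, then $\ell > dT + (d-1)^2$.
By (\ref{ab}) we get $\alpha > T$, so $W = 0$.

If $v+1 \geq 2d(d-1)$ and $d \geq 2$, then (\ref{ab}) gives
$d\beta \leq dT - 2d^2 + 3 < d(T-2d+2)$.
So $\beta \leq T-2d+1$ and $\dim W = v+1$.

If $v+1 > 0$ and $d=1$, we add $v+1$ simple points.
The new system is empty by the first case, so the original one has dimension $v$.
\end{proof}

\begin{rem}
For $d=1$ the hypothesis of theorem~\ref{virtual} always holds, and we recover the $K3$ case of \cite[Theorem~1.1]{Za2}.
\end{rem}

\section{Linear systems with a point of large multiplicity}\label{large}

This section is devoted to the proof of

\begin{theor}\label{large point}
If $m_i \geq 11d^2$ for some $i$, then $\cl^{\gamma}(d,m_1,\ldots,m_r)$ is non-special.
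\end{theor}

\begin{nots}
Fix $m \geq 11d^2$. Let $n$ be the smallest even integer with $nd \geq m$, and put
$$
\mu = nd - m, \qquad b = m - \frac{nd}{2}, \qquad w = 2d-1 .
$$
Then $0 \leq \mu \leq 2d-1$, $m = 2b+\mu$, and
\begin{equation}\label{count}
\frac{m(m+1)}{2} - bnd = b + \frac{\mu(\mu+1)}{2} = \frac{m+\mu^2}{2}.
\end{equation}
\end{nots}

\subsection{A Halphen surface}
Let $J$ be a smooth cubic without complex multiplication, with a flex as origin.
Choose $\z$-linearly independent points $q_1,\ldots,q_8 \in J$,
and $q_9$ such that $q_1 + \cdots + q_9$ has order $n$.
Let $Y_0$ be the blow-up of the plane at these points.
Then $N$ has order $n$, so $|nJ|$ is a pencil without base points,
the Halphen pencil (see \cite[\S\thinspace 2]{CD}).

\begin{lemma}\label{halphen}
All members of $|nJ|$ other than $nJ$ are integral, and one of them is a rational curve with one node.
\end{lemma}

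\begin{proof}
By the choice of the $q_i$, the only divisor classes with trivial restriction to $J$ are the multiples of $nJ$.
A member other than $nJ$ is disjoint from $J$, so it is integral. Its arithmetic genus is $1$.
As $Y_0$ has Euler number $12$, one of these members is singular.
If all the singular ones were cuspidal, the $j$-invariant of the pencil would have no poles and would be identically $0$.
Then $J$ would be isogenous to a curve with $j=0$, and would have complex multiplication.
\end{proof}

Let $\Phi$ be a nodal member, $f \in H^0(Y_0,nJ)$ its equation, and $p_0$ its node.
Let $X_0$ be the blow-up of $Y_0$ at $p_0$, with exceptional curve $E$.
The strict transform $C \in |nJ - 2E|$ of $\Phi$ is a smooth rational curve with $C^2 = -4$.

\begin{lemma}\label{jets}
If $t \geq 4d-1$, then on $Y_0$ the scheme $\mu p_0$ imposes independent conditions on $V_t$.
\end{lemma}

\begin{proof}
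By the Kawamata--Viehweg theorem it suffices to show that $A_{t+1} - (\mu+1)E$ is nef and big.
We have $\mu+1 \leq 2d$ and $A_{t+1}^2 \geq 7d^2$.
So it is enough to check that $A_{t+1} \cdot \Gamma \geq 2dk$
for every integral curve $\Gamma \subset Y_0$ of multiplicity $k \geq 1$ at $p_0$.

Put $a = J \cdot \Gamma$ and $c = (J+E_9) \cdot \Gamma$.
If $a=0$, then $\Gamma = \Phi$, $k=2$ and $A_{t+1} \cdot \Gamma = nd \geq 4d$.
Let $a \geq 1$.
Adjunction gives $\Gamma^2 - a + 2 \geq k(k-1)$.
The orthogonal complement of $J$ and $E_9$ is negative definite, which gives $\Gamma^2 \leq 2ac - a^2$.
Hence $2ac \geq k(k-1)$, and
$$
A_{t+1} \cdot \Gamma = (t+1-d)a + dc \geq d \Big( 3a + \frac{k(k-1)}{2a} \Big).
$$
The expression in brackets is at least $2k$.
This is clear for $k \leq 2$, and for $k \geq 3$ it is at least $\sqrt{6k(k-1)} \geq 2k$.
\end{proof}

\subsection{The limit of a fat point at the node}
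Let $\cy$ be the family of surfaces $Y_\eps$, over a small disc, obtained by moving $q_9$ along $J$ with non-zero speed.
By (\ref{rows}), for $t \geq d-1$ the spaces $V_t(\eps) = H^0(Y_\eps,A_t)$ form a vector bundle.
Complete $\eps$ to a system of local coordinates on $\cy$ centred at $p_0$.
For $\xi \in \cc^2$ let $p_\xi(\eps) \in Y_\eps$ be the point with coordinates $(\eps,\eps\xi)$,
and let $K(\xi) \subset V_t(0)$ be the limit of $V_t(\eps)(-mp_\xi(\eps))$.

We view the elements of $V_{t-bn}(-\mu p_0)$ as sections of $A_{t-bn} - \mu E$ on $X_0$.
This divisor has degree $nd - 2\mu = 2b$ on $C$.

\begin{lemma}\label{node}
There is a dominant morphism $\xi \mapsto P_\xi$, from $\cc^2$ to the variety of $2$-dimensional subspaces of $H^0(\co_C(2))$,
such that for general $\xi$ and $t \geq d-1$,
$$
K(\xi) \subset \{ f^bs' \ : \ s' \in V_{t-bn}(-\mu p_0), \ s'|_C \in P_\xi^b \}.
$$
\end{lemma}

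\begin{proof}
Let $\cx$ be the blow-up of $\cy$ along the section $p_\xi$. Its central fibre is $X_0$.
If $\ci$ is the ideal sheaf of $C$ in $\cx$, we have the conormal sequence
\begin{equation}\label{conormal}
0 \longrightarrow \co_C \longrightarrow \ci/\ci^2 \longrightarrow \co_C(-C) \cong \co_C(4) \longrightarrow 0 .
\end{equation}

We first determine its extension class.
A tangent vector $(c,\xi)$ to $\cy$ at $p_0$ defines a first order deformation of the pair $(Y_0,p_0)$, hence of $X_0$.
Let $o(c,\xi) \in H^1(\co_C(C))$ be the image of its Kodaira--Spencer class.
This is the obstruction to lifting $C$, it is linear in $(c,\xi)$,
and $o(1,\xi)$ is, up to sign, the class of (\ref{conormal}).

Suppose that $o(c,\xi) = 0$.
Since $H^1(\co_{X_0}) = 0$, the lifted curve is again a divisor of $nJ-2E$.
So $f$ lifts to a section of $nJ$ on the first order deformation of $Y_0$, vanishing doubly along the deformed point.
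As $\Phi \cap J = \emptyset$, this section trivializes $N^n$ to first order.
But $N$ moves in $\pic^0 J$ with non-zero speed in the family $\cy$, so $c=0$.
The lift is thus $f + \eps h$ with $h \in H^0(Y_0,nJ)$.
Its vanishing at $\eps\xi$ gives $h(p_0) = 0$, so $h$ is a multiple of $f$.
The vanishing of its first derivatives then says that $\xi$ is in the kernel of the Hessian of $f$.
Since $p_0$ is a node, $\xi = 0$.

So $o$ is injective. It is an isomorphism, because $H^1(\co_C(-4))$, the dual of $H^0(\co_C(2))$, has dimension $3$.
Let $P_\xi \subset H^0(\co_C(2))$ be the kernel of $o(1,\xi)$.
Then $\xi \mapsto P_\xi$ is dominant, and in particular $P = P_\xi$ has no base points for general $\xi$.
Twisting (\ref{conormal}) by $\co_C(-2)$, we see that $H^0((\ci/\ci^2)(-2)) = P$.
The resulting map $P \otimes \co_C(2) \to \ci/\ci^2$ is a morphism from the Koszul sequence
$$
0 \longrightarrow \co_C \longrightarrow P \otimes \co_C(2) \longrightarrow \co_C(4) \longrightarrow 0
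$$
to (\ref{conormal}), which is the identity on $\co_C(4)$.
It is non-zero on $\co_C$, since (\ref{conormal}) does not split. Hence it is an isomorphism.

An element of $K(\xi)$ is the restriction $s_0$ to $X_0$ of a section $s$ of $\cd$,
the pull-back of $A_t$ to $\cx$ minus $m$ times the exceptional divisor.
We have $\cd \cdot C = nd - 2m = -2b$, so
$$
\cd \otimes \ci^\nu/\ci^{\nu+1} \cong \sym^\nu P \otimes \co_C(2\nu-2b).
$$
For $\nu < b$ this bundle has no sections.
So $s$ is a section of $\cd \otimes \ci^b$, and its class modulo $\ci^{b+1}$ is an element of $\sym^b P$.
Restricting to $X_0$, we find that $s_0$ comes from a section $s'$ of $A_t - mE - bC = A_{t-bn} - \mu E$,
and that $s'|_C$ is the image of this element under the multiplication map $\sym^b P \to H^0(\co_C(2b))$.
\end{proof}

\subsection{Applying the degeneration}
On any of the surfaces $Y_\eps$, call a space $W$ {\em admissible} if
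$V_{t-w} \subset W \subset V_t$ for some $t$ with $t - w \geq d-1$.

\begin{prop}\label{absorb}
If $\eps \neq 0$ is small enough,
a general point of multiplicity $m$ has maximal rank on every admissible space on $Y_\eps$.
\end{prop}

\begin{proof}
Every admissible space is a hyperplane in another one, and, unless it is $V_{d-1}$, it contains an admissible hyperplane.
Since $\dim V_{d-1} \leq m(m+1)/2$, it suffices to consider admissible spaces of dimension exactly $m(m+1)/2$.
For these only finitely many $t$ occur.

Suppose that the statement fails.
Then there are an integer $t$, non-zero numbers $\eps_k \to 0$, and spaces $W_k$ of dimension $m(m+1)/2$
with $V_{t-w}(\eps_k) \subset W_k \subset V_t(\eps_k)$,
such that $W_k(-mp) \neq 0$ for every $p \in Y_{\eps_k}$.
We may assume that the $W_k$ converge to a space $W$ on $Y_0$.
Then $V_{t-w} \subset W \subset V_t$, and
\begin{equation}\label{absurd}
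W \cap K(\xi) \neq 0 \qquad \mbox{for every } \xi .
\end{equation}

Put $t' = t - bn$. From $\chi_{t-w} \leq \dim W \leq \chi_t$ and (\ref{count}) we get
$$
\chi_{t'-w} \leq \frac{m+\mu^2}{2} \leq \chi_{t'} .
$$
On the other hand, $m \geq 11d^2$ implies
$$
\chi_{6d-3} < \frac{11d^2}{2} \leq \frac{m+\mu^2}{2} < \frac{m}{2} + 2d^2 \leq m - \frac{5d^2}{2} < \chi_{n-w}.
$$
As $\chi_t$ increases with $t$, it follows that
\begin{equation}\label{window}
t' - w \geq 4d-1 \qquad \mbox{and} \qquad t' < n .
\end{equation}

Let $W' = \{ s' \in V_{t'} : f^bs' \in W \}$.
Since $f$ does not vanish on $J$, multiplication by $f^b$ gives an injection
$V_{t'}/V_{t'-w} \to V_t/V_{t-w}$. By (\ref{rows}) it is an isomorphism.
So $W'$ contains $V_{t'-w}$, and
$$
\dim W' = \dim W - bnd = b + \frac{\mu(\mu+1)}{2}.
$$
By (\ref{window}) and lemma~\ref{jets}, the space $W'(-\mu p_0)$ has dimension $b$.
A section in this space which vanishes on $C$ lies in $f \cdot V_{t'-n}$, which is zero by (\ref{window}).
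So $W'(-\mu p_0)$ restricts isomorphically onto a subspace $U \subset H^0(\co_C(2b))$ of dimension $b$.
This subspace does not depend on $\xi$.
For general $\xi$, lemma~\ref{transv} gives $U \cap P_\xi^b = 0$,
and then lemma~\ref{node} gives $W \cap K(\xi) = 0$.
This contradicts (\ref{absurd}).
\end{proof}

\begin{proof}[Proof of theorem~\ref{large point}]
Say $m = m_1 \geq 11d^2$, and call the system $\cl$.
Take $Y = Y_\eps$, with $\eps$ as in proposition~\ref{absorb}.
Avoiding countably many values of $\eps$, we may assume that $N$ is not torsion
and that proposition~\ref{to J} applies to the multiplicities $m_2,\ldots,m_r$.
Let $V$ be as in proposition~\ref{k3}, and let $W$ be the limit obtained by moving these $r-1$ points to $J$.
For any $p \in Y \setminus J$, semicontinuity gives
$$
\dim \cl + 1 \leq \dim W(-mp).
$$

If $\beta \leq T-2d+1$, then $V_{T-d-\beta} \subset W \subset V_{T-\alpha}$, and $d + \beta - \alpha \leq w$.
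So $W$ is admissible, of dimension $v + 1 + m(m+1)/2$.
For general $p$, proposition~\ref{absorb} gives $\dim W(-mp) = (v+1)_+$.

Otherwise $T - \alpha \leq 3d-3$, so $W \subset V_{3d-3}$.
The latter space is admissible and has dimension at most $3d^2 < m(m+1)/2$.
So $W(-mp) = 0$ for general $p$, and $\cl$ is empty.
\end{proof}

\section{The non-speciality of all linear systems $\cl^{\gamma}(d,m_1,\ldots,m_r)$ with $\gamma \geq 1331\,d^4$}\label{genus}

We can now prove our main result.

\begin{theor}\label{large genus}
Assume that $\gamma \geq 1331\,d^4$, and let $\cl = \cl^{\gamma}(d,m_1,\ldots,m_r)$,
with $r$ and the $m_i$ arbitrary.
\begin{enumerate}
\item The system $\cl$ is non-special.
\item If $\cl$ is not empty, its general member is an integral curve
with multiplicity exactly $m_i$ at the $i$-th point.
\end{enumerate}
\end{theor}

\begin{rem}
Thus all parts of \cite[Conjectures~2.1 and~2.3]{DLa} hold in this range on the very general surface.
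Together with theorem~\ref{virtual}, which bounds $\sum m_i(m_i+1)$ in terms of $\gamma$ and $d$,
theorem~\ref{large genus} shows that for each $d$ only finitely many sequences
$(\gamma,m_1,\ldots,m_r)$ of positive integers give a special system.
\end{rem}

\begin{proof}[Proof of theorem~\ref{large genus}]
(1) Fix $\gamma$ and $d$, and suppose that a special system exists.
By theorem~\ref{virtual} there are only finitely many.
List the multiplicities in decreasing order, followed by zeros,
and let $\cl$ be the special system which is largest for the lexicographic order.
Put $\ell = \sum m_i(m_i+1)/2$.

If $v \geq 0$, adding a general simple point would give a larger special system.
So $v \leq -1$, that is, $\ell \geq \gamma d^2/2+2$.

Suppose that four of the points have the same multiplicity $m \geq 1$.
Replace them by one point of multiplicity $2m$, or by one point of multiplicity $2m+1$.
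The two systems obtained are larger than $\cl$, hence non-special.
Their virtual dimensions are $v+m$ and $v-m-1$.
Lemma~\ref{four}, applied to the sections of $dH$ vanishing on the other fat points, gives
$$
\dim \cl + 1 \leq \max \{ (v+1+m)_+ - m ,\ (v-m)_+ \} \leq (v+1)_+ .
$$
This is impossible, since $\cl$ is special.

So each positive multiplicity occurs at most three times.
By theorem~\ref{large point} they are all smaller than $M = 11d^2$. Therefore
$$
\frac{\gamma d^2}{2} + 2 \leq \ell \leq 3 \sum_{m=1}^{M-1} \frac{m(m+1)}{2} = \frac{M^3-M}{2},
$$
and $\gamma < 1331\,d^4$.

(2) By (1), raising one of the $m_i$ lowers the dimension.
So the general member has exactly the prescribed multiplicities.
Let $D = dH - \sum m_iE_i$ be the class of its strict transform on the blow-up of $S$,
where the $E_i$ are the exceptional curves.
Suppose that the general member is not integral.
Since $\pic S = \z H$, we can write $D = A+B$,
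where $A$ and $B$ are the classes of non-empty systems of degrees between $1$ and $d-1$,
and $\dim |A| + \dim |B| \geq \dim |D|$.
All three systems are non-special by (1), and
$$
v(D) = v(A) + v(B) + A \cdot B - 1 .
$$
So $A \cdot B \leq 1$.
Let $a$ be the sum of the multiplicities of $A$.
From $v(A) \geq 0$ we get $A^2 \geq a-2$, and clearly $A^2 \geq \gamma - a^2$.
Using the first inequality for $a \geq 4$ and the second for $a \leq 3$, we find $A^2 \geq 2$.
In the same way $B^2 \geq 2$.
The Hodge index theorem now gives $A \cdot B \geq 2$, a contradiction.
\end{proof}

\begin{rem}
For few points the bound on $\gamma$ is better.
If a system with $r \geq 1$ points is special, theorems~\ref{virtual} and~\ref{large point} give
$\gamma d^2 < r(M^2-M) + 4d^2$, so $\gamma < 121\,r d^2$.
In particular all systems $\cl^{\gamma}(d,\mu)$ are non-special for $\gamma \geq 121\,d^2$.
This is the hypothesis of \cite[Theorem~4.1]{DLb}.
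\end{rem}

We end with a consequence of theorem~\ref{virtual} which involves all $d$ at once.
On the blow-up of $S$ at very general points, the conjecture predicts that
$H - \sum \lambda_iE_i$, with $\lambda_i \geq 0$, is nef if and only if $\sum \lambda_i^2 \leq \gamma$.
This is true up to an absolute constant.

\begin{coro}
For every $\gamma$ and $r$, and all real numbers $\lambda_1,\ldots,\lambda_r \geq 0$ with
$\sum \lambda_i^2 \leq \gamma^2/(\gamma+4)$, the class $H - \sum \lambda_iE_i$ is nef.
In particular it is nef if $\sum \lambda_i^2 \leq \gamma - 4$.
\end{coro}

\begin{proof}
Consider a curve in $|dH|$ with multiplicities $m_i$ at the points.
By theorem~\ref{virtual} we have $v+1 > -2d(d-1)$, so
$\sum m_i^2 < \gamma d^2 + 4 + 4d(d-1) \leq (\gamma+4)d^2$.
The Cauchy--Schwarz inequality gives $\sum \lambda_im_i \leq \gamma d$.
\end{proof}

\end{document}
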